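\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{Step #1.}}}

\title[Left Tail of the Derivative Martingale: A Short Proof]{Left Tail of the Subcritical Derivative Martingale in a Gaussian BRW: A Short Proof by Tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Huang and Ma on the left tail of the derivative martingale limit in a binary Gaussian branching random walk, at every subcritical inverse temperature. A single induction, based on tightness and H\"older's inequality, replaces both the large deviation analysis of level sets and the recursion on moments in the original proof.
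\end{abstract}

\maketitle

\section{Introduction}

Let $\T$ be the binary tree with root $\rho$, and let $|u|$ be the generation of a vertex $u$. Attach to the non-root vertices independent copies $\xi_v$ of a standard Gaussian variable $\xi$. The branching random walk (BRW) is the process $(S_u)_{u\in\T}$, where $S_\rho=0$ and $S_u$ is the sum of the $\xi_v$ along the path from $\rho$ to $u$. Its \emph{additive martingale} and \emph{derivative martingale} at inverse temperature $\beta$ are
\[
W_n(\beta)\coloneqq\frac1{2^n}\sum_{|u|=n}e^{\beta S_u-\frac{\beta^2}{2}n},
\qquad
D_n(\beta)\coloneqq\frac1{2^n}\sum_{|u|=n}(S_u-\beta n)\,e^{\beta S_u-\frac{\beta^2}{2}n}.
\]
We work in the subcritical regime $0<\beta<\beta_c\coloneqq\sqrt{2\ln2}$. There, almost surely,
\begin{equation}\label{eq-conv}
W_n(\beta)\to W_\infty(\beta)\in(0,\infty)
\qquad\text{and}\qquad
D_n(\beta)\to D_\infty(\beta)\in\R .
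\end{equation}
This classical fact \cite{KP76,Big77,Big92} is the only result on the BRW that we use. Its short proof is recalled in Appendix~\ref{sec-app}.

The right tail of $D_\infty(\beta)$ is polynomial up to a logarithmic factor \cite{CdRM24}. The left tail is far thinner, as the main theorem of Chen, Huang and Ma shows. The purpose of this paper is to give a simpler proof of that theorem.

\begin{theorem}[{\cite[Theorem 1.1]{CHM25}}]\label{thm-main}
Let $\beta\in(0,\beta_c)$ and $\gamma\coloneqq(\beta_c/\beta)^2$. There are constants $0<c<C<\infty$, depending only on $\beta$, such that
\[
c\exp(-Cy^\gamma)\le\P(D_\infty(\beta)<-y)\le C\exp(-cy^\gamma),\qquad y\ge1 .
\]
\end{theorem}

The same method handles the ratio of the two limits. In \cite[Theorem 1.2]{CHM25}, the upper bound below is proved with the exponent $\min\{\gamma,2\}$ in place of $2$.

\begin{theorem}\label{thm-ratio}
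Let $\beta\in(0,\beta_c)$. There are constants $0<c<C<\infty$, depending only on $\beta$, such that
\[
\exp(-Cy^2)\le\P\Bigl(\frac{D_\infty(\beta)}{W_\infty(\beta)}<-y\Bigr)\le\exp(-cy^2),\qquad y\ge1 .
\]
\end{theorem}

\begin{remark}\label{rmk-uniform}
If the BRW starts from $x\in\R$, the derivative martingale converges to $D^{[x]}_\infty(\beta)=e^{\beta x}(D_\infty(\beta)+xW_\infty(\beta))$. By \cite[Remark 1.3]{CHM25}, the upper bound of Theorem~\ref{thm-main} holds for $\sup_x\P(D^{[x]}_\infty(\beta)<-y)$. We obtain it for all starting points simultaneously:
\begin{equation}\label{eq-uniform}
\P\Bigl(\inf_{x\in\R}D^{[x]}_\infty(\beta)<-y\Bigr)\le2\exp(-cy^\gamma),\qquad y\ge0 .
\end{equation}
\end{remark}

\subsection{Motivations and related works}

The problem comes from the construction of the quantum Mabuchi path integral by Lacoin, Rhodes and Vargas \cite{LRV22}, which needs negative exponential moments of the derivative of Gaussian multiplicative chaos (GMC). Theorem~\ref{thm-main} is the analogue on the tree of their Conjecture~1.

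Bonnefont and Vargas \cite{BV23} proved the lower bound for all $\beta<\beta_c$ and the upper bound for $\beta<\beta_c/2$. They obtain exponential moments by stochastic calculus, which causes the restriction on $\beta$. They then conclude by a Chernoff bound over the subtrees rooted at a suitable generation, and so do we.

Chen, Huang and Ma \cite{CHM25} reached the whole subcritical regime in two stages. They first show that the negative part of $D^{[x]}_\infty(\beta)$ has all moments, uniformly in $x$. This occupies most of their paper, and rests on upper and lower large deviation estimates for level sets of the BRW. They then bound the growth of these moments using the recursion \eqref{eq-rec} below. We keep their recursion, but need neither stage.

Our variable $Y_n$ is closely related to the \emph{balanced ratios} of GMC introduced by Yulai Huang \cite{Hua25}. On the tree, such a ratio reads $W_n(\alpha)^{\beta/(\beta-\alpha)}W_n(\beta)^{-\alpha/(\beta-\alpha)}$, and it tends to $e\beta Y_n$ as $\alpha\to\beta$. Inequality \eqref{eq-subadd} is the corresponding limit of the cascade relation in \cite[\S2.2]{Hua25}, and a formal link with the derivative martingale is already noted in that paper. There too, tail bounds are reached by proving that all moments are finite and then estimating their growth.

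The new ingredient here is Lemma~\ref{lem-exp}, which gets an exponential moment directly from tightness. The general idea that a recursion on a tree can turn tightness into a strong tail bound appears in other models; see for example \cite[Proposition 3.1]{ARS26}.

\subsection{Proof ideas}

Let $Y_n$ be the largest value of $-D_n(\beta)$ that can be achieved by moving the starting point of the BRW, with the increments kept fixed. Allowing the two subtrees of the root to move separately can only increase this value, so
\[
Y_{n+1}\le q\,(Y_n'+Y_n''),\qquad q\coloneqq\tfrac12e^{\beta^2/2}=2^{1/\gamma-1}<1,
\]
where $Y_n',Y_n''$ are independent copies of $Y_n$. Hence $\E[e^{\lambda Y_n}]\le2$ implies $\E[e^{\lambda Y_{n+1}/q}]\le4$. The constant has become worse, but the exponent has become better. Since $(Y_n)$ is tight by \eqref{eq-conv}, H\"older's inequality trades the better exponent back for the constant $2$, provided $\lambda$ is small. This closes the induction.

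It matters that the induction runs over finite $n$ and starts from the constant $Y_0$. The limiting inequality alone cannot suffice: a positive $\frac12$-stable variable satisfies it and has infinite mean. This is why an argument that works only with the limit needs an a priori estimate.

\medskip
\noindent\textbf{Outline of the paper.}
The lower bound of Theorem~\ref{thm-main} is proved in \S\ref{sec-lower}, and the upper bound in \S\S\ref{sec-prelim}--\ref{sec-pf-main}. Theorem~\ref{thm-ratio} is deduced afterwards, in \S\ref{sec-pf-ratio}.

\subsection{Notation convention}

We fix $\beta\in(0,\beta_c)$ and drop it from the notation. Put $Z_n\coloneqq-D_n$ and $V_u\coloneqq S_u-\beta|u|$. For $x\in\R$ and $0\le n\le\infty$, let
\[
Z^{[x]}_n\coloneqq e^{\beta x}(Z_n-xW_n).
\]
With $q$ as above, we have for finite $n$
\[
W_n=q^n\sum_{|u|=n}e^{\beta V_u},\qquad
Z_n^{[x]}=-q^n\sum_{|u|=n}(x+V_u)\,e^{\beta(x+V_u)} .
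\]
A superscript $(u)$ means that a quantity is computed from the increments in the subtree rooted at $u$. The $2^m$ subtrees with $|u|=m$ carry independent copies of the BRW, which are also independent of $\mathcal F_m\coloneqq\sigma(S_u:|u|\le m)$. Grouping the terms of the two sums by their ancestor in generation $m$ gives
\begin{equation}\label{eq-rec}
W_{m+n}=q^m\sum_{|u|=m}e^{\beta V_u}W_n^{(u)},\qquad
Z^{[x]}_{m+n}=q^m\sum_{|u|=m}Z_n^{[x+V_u],(u)} .
\end{equation}
By \eqref{eq-conv}, almost surely these identities hold for $n=\infty$ as well, for all $x$ at once.

\section{Lower bound for the tail probability}\label{sec-lower}

As in \cite{BV23,CHM25}, we force all particles of generation $m$ to lie near $\beta m$. As in \cite{CHM25}, we also ask each of their subtrees to contribute positively. To estimate the cost, we simply keep the first $m$ generations in a fixed strip.

\begin{proof}[Proof of Theorem~\ref{thm-main}: Lower bound]
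By \eqref{eq-rec},
\begin{equation}\label{eq-dec}
Z_\infty=q^m\sum_{|u|=m}e^{\beta V_u}\bigl(Z^{(u)}_\infty-V_uW^{(u)}_\infty\bigr).
\end{equation}
For $m=1$, the two variables $V_u$ are independent Gaussians, independent of the subtrees. So with positive probability both satisfy $V_u<Z_\infty^{(u)}/W_\infty^{(u)}$, in which case $Z_\infty>0$. We can therefore fix $a\in(0,1]$ such that $p\coloneqq\P(Z_\infty>a)>0$. Set
\[
\kappa\coloneqq\min_{x\in[-1,0]}\P\bigl(x+\xi-\beta\in[-1,0]\bigr)>0 .
\]

Let $G_m$ be the event that $V_u\in[-1,0]$ for all $|u|\le m$ and $Z^{(u)}_\infty>a$ for all $|u|=m$. Conditioning on one generation after another, we get
\[
\P(G_m)\ge\kappa^{2+4+\dots+2^m}p^{2^m}\ge(\kappa^2p)^{2^m}.
\]
On $G_m$, identity \eqref{eq-dec} gives $Z_\infty>(2q)^me^{-\beta}a=2^{m/\gamma}e^{-\beta}a$. Given $y\ge1$, choose $m$ with $(e^\beta y/a)^\gamma\le2^m<2(e^\beta y/a)^\gamma$. Then $\P(Z_\infty>y)\ge\P(G_m)\ge\exp(-Cy^\gamma)$.
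\end{proof}

\section{Upper bound for the tail probability}\label{sec-upper}

\subsection{Preliminaries: optimizing the initial position}\label{sec-prelim}

For $0\le n\le\infty$, define
\begin{equation}\label{eq-Y}
Y_n\coloneqq\sup_{x\in\R}Z^{[x]}_n=\frac{W_n}{e\beta}\exp\Bigl(\beta\frac{Z_n}{W_n}\Bigr).
\end{equation}
The formula holds because $W_n>0$, so that $x\mapsto e^{\beta x}(Z_n-xW_n)$ is maximal at $x=Z_n/W_n-1/\beta$. Note that $Y_n\ge Z_n$ and $Y_0=1/(e\beta)$.

\begin{lemma}\label{lem-Y}
The sequence $(Y_n)$ converges almost surely to $Y_\infty<\infty$, and is therefore tight. Moreover, for $m\ge0$ and $0\le n\le\infty$, almost surely
\begin{equation}\label{eq-subadd}
Y_{m+n}\le q^m\sum_{|u|=m}Y_n^{(u)} .
\end{equation}
\end{lemma}

\begin{proof}
The convergence follows from \eqref{eq-conv} and \eqref{eq-Y}. In the second identity of \eqref{eq-rec}, bound each summand by $Y^{(u)}_n$ and take the supremum over $x$ to get \eqref{eq-subadd}.
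\end{proof}

\subsection{An exponential moment from tightness}\label{sec-exp}

\begin{lemma}\label{lem-exp}
There is $\lambda>0$, depending only on $\beta$, such that $\E[e^{\lambda Y_n}]\le2$ for all $0\le n\le\infty$.
\end{lemma}

\begin{proof}
Since $(Y_n)$ is tight and $q<1$, we can choose a constant $M\ge Y_0$ such that
\[
\P(Y_n>M)^{1-q}\le\tfrac18\qquad\text{for all }n .
\]
Define $\lambda$ by $e^{\lambda M}=\frac32$. The claim then holds for $n=0$. If it holds for some finite $n$, then \eqref{eq-subadd} with $m=1$ and the independence of the two subtrees give
\[
\E\bigl[e^{\lambda Y_{n+1}/q}\bigr]\le\E\bigl[e^{\lambda Y_n}\bigr]^2\le4 .
\]
By H\"older's inequality with exponents $1/q$ and $1/(1-q)$,
\[
\E\bigl[e^{\lambda Y_{n+1}}\bigr]
\le e^{\lambda M}+\E\bigl[e^{\lambda Y_{n+1}}\ind{Y_{n+1}>M}\bigr]
\le\tfrac32+4^q\,\P(Y_{n+1}>M)^{1-q}\le2 .
\]
So the claim holds for all finite $n$, and Fatou's lemma extends it to $n=\infty$.
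\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}: the Chernoff bound}\label{sec-pf-main}

\begin{proof}[Proof of Theorem~\ref{thm-main}: Upper bound]
Suppose that $\lambda y\ge1$, and choose $m\ge0$ with $2^m\le(\lambda y)^\gamma<2^{m+1}$. Then $\lambda yq^{-m}\ge2^{m/\gamma}q^{-m}=2^m$. By \eqref{eq-subadd} with $n=\infty$, Markov's inequality, independence and Lemma~\ref{lem-exp},
\[
\P(Y_\infty>y)\le\P\Bigl(\lambda\sum_{|u|=m}Y^{(u)}_\infty>2^m\Bigr)
\le e^{-2^m}\,\E\bigl[e^{\lambda Y_\infty}\bigr]^{2^m}\le(2/e)^{2^m}.
\]
With $c\coloneqq\frac12(1-\ln2)\lambda^\gamma$, we conclude that
\begin{equation}\label{eq-Y-tail}
\P(Y_\infty>y)\le2\exp(-cy^\gamma),\qquad y\ge0,
\end{equation}
since for $\lambda y<1$ the right-hand side exceeds $1$. As $-D_\infty\le Y_\infty=-\inf_xD^{[x]}_\infty$, this proves both the upper bound and \eqref{eq-uniform}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-ratio}}\label{sec-pf-ratio}

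Write $R\coloneqq Z_\infty/W_\infty$. Let $\xi_1,\xi_2$ be the increments of the first generation, and let $\bar\xi\coloneqq(\xi_1+\xi_2)/2$. Following \cite[\S3.4]{CHM25}, we combine the bound for shifted martingales with the known lognormal estimate for small values of $W_\infty$. Step~1 reproves that estimate by the doubling inequality used in \cite{BS09,CHM25}, with the argument of Lemma~\ref{lem-exp} supplying the first negative moment.

\begin{proof}[Proof of Theorem~\ref{thm-ratio}]
There are two steps.

\step{1} By \eqref{eq-rec} and the inequality of arithmetic and geometric means, $W_{n+1}\ge e^{\beta\bar\xi-\beta^2/2}\prod_{|u|=1}(W_n^{(u)})^{1/2}$. Thus, for $t>0$ and $0\le n\le\infty$,
\begin{equation}\label{eq-neg}
\E[W_{n+1}^{-2t}]\le e^{\beta^2(t+t^2)}\,\E[W_n^{-t}]^2 .
\end{equation}
By \eqref{eq-conv}, there is $L\ge2$ such that $2e^{\beta^2}\P(W_n<1/L)^{1/2}\le\frac12$ for all $n$. Define $s\in(0,1)$ by $L^s=\frac32$. If $\E[W_n^{-s}]\le2$, then \eqref{eq-neg} and the Cauchy--Schwarz inequality give
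\[
\E[W_{n+1}^{-s}]\le L^s+2e^{\beta^2}\P(W_{n+1}<1/L)^{1/2}\le2 .
\]
Since $W_0=1$, induction and Fatou's lemma yield $\E[W_\infty^{-s}]\le2$.

Put $K\coloneqq\max\{s^{-2},\beta^2/s\}$, so that $2\le e^{Ks^2}$ and $\beta^2(t+t^2)\le2Kt^2$ for $t\ge s$. Iterating \eqref{eq-neg} with $n=\infty$ shows that $\E[W_\infty^{-t}]\le e^{Kt^2}$ for $t\in\{s,2s,4s,\dots\}$. For $r\ge2Ks$, one such $t$ lies in $(\frac r{4K},\frac r{2K}]$, and Markov's inequality gives
\begin{equation}\label{eq-small}
\P(W_\infty<e^{-r})\le e^{Kt^2-tr}\le e^{-r^2/(8K)} .
\end{equation}

\step{2} By \eqref{eq-Y}, $e^{\beta R}=e\beta Y_\infty/W_\infty$. Hence \eqref{eq-Y-tail} and \eqref{eq-small} give, for all large $y$,
\begin{equation}\label{eq-R}
\P(R>y)\le\P\bigl(e\beta Y_\infty>e^{\beta y/2}\bigr)+\P\bigl(W_\infty<e^{-\beta y/2}\bigr)\le e^{-cy^2}.
\end{equation}
Adding the same number to $\xi_1$ and $\xi_2$ subtracts that number from $R$. So $R'\coloneqq R+\bar\xi$ depends only on $\xi_1-\xi_2$ and the later increments, and is independent of the Gaussian variable $\bar\xi$. In particular $\P(R>1)<1$, so \eqref{eq-R} extends to all $y\ge1$ after decreasing $c$. Finally, fix $b>0$ with $\P(R'>-b)\ge\frac12$. Then
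\[
\P(R>y)\ge\tfrac12\,\P(\bar\xi<-y-b)\ge e^{-Cy^2},\qquad y\ge1. \qedhere
\]
\end{proof}

\appendix

\section{Proof of the classical convergence \texorpdfstring{\eqref{eq-conv}}{(1.1)}}\label{sec-app}

We recall the standard argument. By \eqref{eq-rec} for finite generations,
\begin{align*}
W_{n+1}-W_n&=q^n\sum_{|u|=n}e^{\beta V_u}\bigl(W_1^{(u)}-1\bigr),\\
Z_{n+1}-Z_n&=q^n\sum_{|u|=n}e^{\beta V_u}\bigl(Z_1^{(u)}-V_u(W_1^{(u)}-1)\bigr).
\end{align*}
Given $\mathcal F_n$, the terms of each sum are independent and centered. The von Bahr--Esseen inequality \cite{BE65} states that $\E|\sum_iX_i|^r\le2\sum_i\E|X_i|^r$ for independent centered variables $X_i$ and $r\in[1,2]$. Take $1<r<\min\{2,\gamma\}$, and let $V$ be Gaussian with mean $-\beta n$ and variance $n$. Then
\begin{align*}
\E|W_{n+1}-W_n|^r+\E|Z_{n+1}-Z_n|^r
&\le C\,2^nq^{rn}\,\E\bigl[(1+|V|^r)e^{r\beta V}\bigr]\\
&\le C'(1+n)^r\,e^{-(r-1)(\gamma-r)\beta^2n/2}.
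\end{align*}
So both martingales converge almost surely and in $L^r$, and $\E[W_\infty]=1$. Letting $n\to\infty$ in the first identity of \eqref{eq-rec} with $m=1$ shows that $\P(W_\infty=0)=\P(W_\infty=0)^2$. This probability is not $1$, so it is $0$. \qed

\end{document}
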